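\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathsf G}
\newcommand{\B}{\mathsf B}
\newcommand{\PP}{\mathsf P}
\newcommand{\M}{\mathsf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dq}{\mathcal D_q(\mathfrak b)}
\newcommand{\OJ}{\mathcal O_q(\mathscr X_J)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fin}{\mathrm{fin}}
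\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Cluster nature of quantum differential operators]{Cluster nature of quantum differential operators on partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen realized the quantum group of type ADE through the Weyl group invariants in the quantum cluster algebra of a punctured disk. That cluster algebra is the case $J=\emptyset$ of a family $\OJ$ indexed by the parabolic subalgebras. We determine the whole of $\OJ$, for every simple Lie algebra and every $J$. Over $\Z[q^{\pm1/2}]$ it is the saturation of the image of the quantum group with respect to the Casimirs. For generic $q$ it is the algebra of ad-finite endomorphisms of a universal dual generalized Verma module, extended by Cartan elements. The quantum group and the units generate the latter algebra for every $J$ if and only if the Lie algebra is of type A.
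\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum groups can be written in cluster coordinates. Their generators become Laurent polynomials in a quantum torus, and stay Laurent under every sequence of mutations. One would like to know all the Laurent polynomials with this property. We find them for the cluster realizations attached to arbitrary parabolic subalgebras.

Put $\LL=\Z[q^{\pm1/2}]$ and $\K=\mathbb Q(q^{1/2})$. Let $\g$ be a simple Lie algebra with set of nodes $I$, and let $\Dq$ be the quantum Drinfeld double of its Borel subalgebra. Goncharov and Shen \cite{GS} embedded $\Dq$ into the quantum cluster algebra $\mathcal O_q(\mathscr P_{\G,\odot})$ of a once punctured disk with two marked points. In type ADE, Shen \cite{Sh} proved that the image consists of the Weyl group invariants, and deduced an isomorphism
\begin{equation}\label{shen}
\mathbf U_q(\g)\cong\mathcal O_q(\mathscr P_{\G,\odot})^W/\mathcal I ,
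\end{equation}
where the ideal $\mathcal I$ sets the outer monodromies equal to $1$.

For every proper subset $J\subsetneq I$, Ip \cite{Ip2} constructed a seed and a homomorphism $\kappa_J$ from $\Dq$ to its quantum torus. We write $\bT_J$ for this torus over $\LL$, and $\OJ\subset\bT_J$ for the quantum cluster algebra. The case $J=\emptyset$ gives $\mathcal O_q(\mathscr P_{\G,\odot})$. Let $Z$ be the $\K$-span of the central monomials in the mutable variables. This ring of Casimirs is a Laurent polynomial ring in $|I\setminus J|$ variables.

The double is a crossed product $\Dq=U^\ev\rtimes\K[\tK_i^{\pm1}]$, where $U^\ev$ is the even part of the quantum group. Let $\M$ be the dual generalized Verma module of type $J$ whose highest weight is a variable with coordinate ring $Z$. Let $\cL_J$ be the algebra of its $Z$-linear endomorphisms that are finite under the adjoint action. It is the quantum analogue of the algebra of twisted differential operators on the partial flag variety of type $J$. The precise definitions are in Sections \ref{sec:qg} and \ref{sec:cl}.

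\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra and let $J\subsetneq I$.
\begin{itemize}
\item[a)] As subsets of the $\LL$-algebra $\bT_J$,
\[
\OJ=\{x\in\bT_J \mid zx\in\kappa_J(\Dq)\cdot Z\ \text{ for some nonzero } z\in Z\}.
\]
\item[b)] There is an isomorphism of $Z$-algebras
\[
\cL_J[K_{4\rho}]\rtimes\K[\tK_i^{\pm1}]\ \stackrel{\sim}{\longrightarrow}\ \OJ\otimes_\LL\K
\]
that turns the natural map from $\Dq$ to the left side into $\kappa_J$.
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. The theorem goes beyond \eqref{shen} in two ways: it describes the entire cluster algebra and not only its invariants, and it holds for every parabolic. It relates to earlier work as follows.

\begin{itemize}
\item For $J=\emptyset$, the cluster embedding is due to Schrader and Shapiro \cite{SS2} in type A, and to Ip \cite{Ip1} and Goncharov and Shen \cite{GS} in general. The link between quantum groups, quantum tori and the Grothendieck--Springer resolution appears in \cite{SS1}. Ip and Tan \cite{IT} recently made the inverse of \eqref{shen} explicit in type A.

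\item For general $J$, Ip and Ye \cite{IY} proved that the images of the Chevalley generators are polynomial in every seed. We know of no earlier description of $\OJ$ for $J\neq\emptyset$.

\item Shen's proof counts theta functions. Ours lets the cluster torus act by $q$-difference operators on the target of Feigin's homomorphism \cite{Be}, in the manner of the symplectic double of Fock and Goncharov \cite{FG2}. The main point is Proposition \ref{criterion}: an operator is universally Laurent exactly when it preserves the homogeneous coordinate ring of the quantum flag variety. For the full flag variety, quantum differential operators were studied without cluster structures by Backelin and Kremnizer \cite{BK} and by Tanisaki \cite{Ta}.
\end{itemize}

One may ask whether the saturation in Theorem \ref{main} is needed. Call $J$ \emph{full} if $\OJ\otimes\K$ is generated by $\kappa_J(\Dq)$ together with its own units.

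\begin{theorem}\label{gen}
\begin{itemize}
\item[a)] The empty set is full for every $\g$.
\item[b)] If $\g$ is of type A, then every $J$ is full.
\item[c)] If $\g$ is not of type A, then some $J$ is not full.
\end{itemize}
\end{theorem}

Section \ref{sec:gen} contains the proof. We add three comments.

\begin{itemize}
\item For $J=\emptyset$ we obtain the explicit description \eqref{borel}. Taking invariants recovers Shen's theorem over $\K$; see Corollary \ref{recover}.

\item For enveloping algebras, the corresponding surjectivity question is Kostant's problem. The positive answer in type A rests on the normality theorem of Kraft and Procesi \cite{KP}, as in \cite{BB}, and we use the same input. The first counterexample, in type $B_2$, is in \cite{CD}.

\item Theorem \ref{main} b) and Theorem \ref{gen} concern generic $q$. We make no claim about generation at roots of unity, and we do not list all the full subsets outside type A.
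\end{itemize}

\section{Preliminaries on Quantum Groups}\label{sec:qg}

\subsection{Definitions}
Let $\alpha_i$ and $\varpi_i$ be the simple roots and the fundamental weights, $Q\subset P$ the lattices they span, and $\rho=\sum\varpi_i$. We normalize $d_i=(\alpha_i,\alpha_i)/2$ to be $1$ for short roots. Put $q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. Write $\mu^*=-w_0\mu$ and $\alpha_{i^*}=\alpha_i^*$.

The $\K$-algebra $\Dq$ is generated by $E_i,F_i$, of weights $\alpha_i,-\alpha_i$, and by commuting invertible elements $K_i,\tK_i$. Conjugation by $K_i$ and $\tK_i$ multiplies an element of weight $\beta$ by $q^{(\alpha_i,\beta)}$ and $q^{-(\alpha_i,\beta)}$ respectively. The other relations are the quantum Serre relations and
\[
E_iF_j-F_jE_i=\delta_{ij}(K_i-\tK_i)/(q_i-q_i^{-1}).
\]
We grade $\Dq$ by $Q\times Q$, with $\deg E_i=(\alpha_i,0)$, $\deg F_i=(0,\alpha_i)$ and $\deg K_i=\deg\tK_i=(\alpha_i,\alpha_i)$. The quantum group $U$ is the quotient by the relations $\tK_i=K_i^{-1}$. Its coproduct is
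\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\mu=K_\mu\otimes K_\mu .
\]

Let $U^\ev\subset U$ be generated by the $E_i$, the $F_iK_i$, and the $K_{2\mu}$ with $\mu\in Q$. By the triangular decomposition, the part of $\Dq$ with degrees in $Q\times0$ maps isomorphically onto $U^\ev$. Thus $\Dq=U^\ev\rtimes\K[\tK_i^{\pm1}]$. The adjoint action on an element or operator $D$ of weight $\beta$ is given by
\begin{equation}\label{ad}
\ad(\partial)D=\partial D-q^{(\alpha_i,\beta)}D\partial\qquad\text{for }\partial=E_i,\ F_iK_i .
\end{equation}

Fix $J\subsetneq I$. Let $P_J=\bigoplus_{i\notin J}\Z\varpi_i$, and let $P_J^+$ be its dominant part. Let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. For a finite-dimensional module $V$, let $V^J$ be the space of vectors of weight zero killed by all $E_j$ with $j\in J$.

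\begin{lemma}\label{lus}
A weight vector on which all $E_i$ and $F_i$ act nilpotently generates a finite-dimensional module. For $\lambda\in P_J^+$, a simple module $V$ occurs in $\End V(\lambda)$ at most $\dim V^J$ times.
\end{lemma}
\begin{proof}
By \cite[\S23.3]{Lu}, $V(\lambda)^*\otimes V(\lambda')$ is the universal module generated by a vector of weight $\lambda'-\lambda$ that is killed by all $E_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ and $F_i^{\langle\lambda',\alpha_i^\vee\rangle+1}$. Both claims follow.
\end{proof}

We often use the \emph{independence of characters} in the following form: distinct characters of a lattice are linearly independent on any translate of a subsemigroup that generates the lattice.

\subsection{The locally finite part}
Let $\overline\K$ be the algebraic closure of $\K$ in the field of Puiseux series in $q-1$ over $\overline{\mathbb Q}$. Let $\check U$ and $\check U^\ev$ be the versions of $U$ and $U^\ev$ over $\overline\K$ in which $\mu$ runs over $P$. Denote by $U^\fin\subset U^\ev$ and $\check U^\fin\subset\check U^\ev$ the subalgebras of ad-finite elements, and by $Z(\check U)$ the center of $\check U$.

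\begin{theorem}[Joseph and Letzter \cite{JL1,JL2}]\label{JL}
\begin{itemize}
\item[1)] We have $\check U^\fin=\bigoplus_{\mu\in P^+}\ad(U)K_{-2\mu}$ and $\check U^\ev=\bigcup_{\mu\in P^+}\check U^\fin K_{2\mu}$. The summand $\ad(U)K_{-2\mu}$ contains a central element whose Harish-Chandra image is the character of $V(\mu)^*$ evaluated at $q^{2(\lambda+\rho)}$.
\item[2)] For a simple finite-dimensional $V$, the $Z(\check U)$-module $\Hom_U(V,\check U^\fin)$ is free of rank $\dim V_0$.
\item[3)] The annihilator in $\check U^\fin$ of any Verma module is generated by its intersection with $Z(\check U)$.
\end{itemize}
\end{theorem}

In particular $U^\ev=\bigcup_nU^\fin K_{4n\rho}$. On $V(\lambda)$ the operator $K_{4\rho}$ is a polynomial in its inverse. Hence $U^\fin$ and $U^\ev$ have the same image in $\End V(\lambda)$, and this image is all of $\End V(\lambda)$.

\subsection{The universal module}
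For $\mu\in Q$ let $\sigma_\mu$ be the function $\lambda\mapsto q^{2(\mu,\lambda)}$ on $P_J$. Let $Z$ be the $\K$-span of these functions. Lemma \ref{torus} will identify it with the ring of Casimirs.

The subalgebra of $U^\ev$ generated by all $F_iK_i$, all $K_{2\mu}$, and the $E_j$ with $j\in J$ has a $Z$-valued character. It sends $K_{2\mu}$ to $\sigma_\mu$ and the other generators to $0$. Let $\M$ be the graded $U^\ev$-module coinduced from this character, and let $\theta:\M\to Z$ be evaluation at $1$. As a module over the algebra $U^+$ generated by the $E_i$,
\begin{equation}\label{coind}
\M=\Big(U^+\Big/\sum_{j\in J}E_jU^+\Big)^*\otimes Z\qquad\text{(graded dual)}.
\end{equation}
The span of the homogeneous $Z$-linear endomorphisms of $\M$ is a $U$-module by \eqref{ad}. We define $\cL_J$ to be its locally finite part, and $\cL_J[K_{4\rho}]$ to be the algebra of endomorphisms generated by $\cL_J$ and $K_{4\rho}$.

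\section{Basics on Cluster Algebras}\label{sec:cl}

\subsection{Seeds and mutations}
We follow \cite{FG1}. A \emph{seed} consists of a lattice $\Lambda$ with a basis $\{e_v\}$ divided into mutable and frozen vertices, positive integers $d_v$, and a skew form $\{\ ,\ \}$ with values in $\frac12\Z$. We require $\{e_u,e_v\}\in d_u\Z\cap d_v\Z$ unless both vertices are frozen. The quantum torus $\bT$ has an $\LL$-basis $\{X_\xi\}_{\xi\in\Lambda}$ with $X_\xi X_\eta=q^{\{\xi,\eta\}}X_{\xi+\eta}$.

Let $v$ be mutable, and put $X_v=X_{e_v}$ and $q_v=q^{d_v}$. Let $\bT_{v,s}$ be the span of the $X_\xi$ with $\{e_v,\xi\}=sd_v$. For $s\geq0$ set
\[
p_s(X)=\prod_{r=1}^s(1+q_v^{1-2r}X).
\]
The fraction field has an automorphism $\mu_v$ that acts on $\bT_{v,s}$, for $s\geq0$, as left multiplication by $p_s(X_v)$. The mutated seed has the monomials $X'_\xi=\mu_v(X_\xi)$ and the basis
\[
e'_v=-e_v,\qquad e'_u=e_u+\max(0,\{e_u,e_v\}/d_v)\,e_v\quad(u\ne v).
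\]
The quantum cluster algebra $\mathcal O_q(\mathscr X)$ is the intersection of the tori of all seeds obtained by iterated mutation. An element $x\in\bT$ lies in $\mu_v(\bT)$ if and only if
\begin{equation}\tag{$L_v$}
\text{for every $s>0$, the component of $x$ in $\bT_{v,s}$ lies in $p_s(X_v)\bT_{v,s}$.}
\end{equation}

\begin{theorem}[\cite{BZ,GS}]\label{onestep}
An element of $\bT$ lies in $\mathcal O_q(\mathscr X)$ if and only if it satisfies $(L_v)$ for every mutable $v$.
\end{theorem}

This is \cite[Theorem 5.1]{BZ}, transferred to the present setting as in \cite{GS}. For the transfer, adjoin to $\Lambda$ mutually orthogonal vectors $f_v$, one for each mutable $v$, with $\{f_v,e_u\}=d_v\delta_{uv}$. Together with a basis of the orthogonal complement of the mutable vertices, they form a quantum seed in the sense of \cite{BZ}. Our tori are the parts of degree zero of its tori, for the grading by the coefficients of the $f_v$.

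\begin{lemma}\label{sat}
Suppose that no mutable $X_v$ is central. Let $x\in\bT$, and let $z\ne0$ be central in $\bT$. If $zx\in\mathcal O_q(\mathscr X)$, then $x\in\mathcal O_q(\mathscr X)$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the center of $\bT$. Then $\bT_{v,s}$ is free over the Laurent polynomial ring $\mathcal Z[X_v^{\pm1}]$. The extreme coefficients of $p_s$ are units, so $\bT_{v,s}/p_s(X_v)\bT_{v,s}$ is free over $\mathcal Z$. Now apply Theorem \ref{onestep}.
\end{proof}

\subsection{The seed of a parabolic subalgebra}
Let $w=w_0w_J$, where $w_J$ is the longest element of $W_J$. Fix a reduced word $(i_1,\dots,i_\ell)$ of $w$. Every $i\in I$ occurs in it, because $\lambda-w\lambda=\lambda-w_0\lambda$ involves every simple root when $0\neq\lambda\in P_J^+$. We abbreviate $d_k=d_{i_k}$ and $q_k=q_{i_k}$. An index $k$ is \emph{special} if the root $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ is simple. The simple roots that occur in this way are the $\alpha_i$ with $i^*\notin J$, once each.

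Form the doubled word $(j_1,\dots,j_{2\ell})=(i_1,\dots,i_\ell,i_\ell,\dots,i_1)$. Let $\Lambda$ be the lattice with basis $\xi_1,\dots,\xi_{2\ell}$, $\eta_i$ for $i\in I$, and $\zeta_k$ for $k$ special. Up to skew symmetry, its nonzero pairings are among
\begin{gather*}
\{\xi_l,\xi_k\}=\tfrac12(\alpha_{j_k},\alpha_{j_l})\quad(k<l),\qquad \{\eta_i,\xi_l\}=\tfrac12(\alpha_i,\alpha_{j_l}),\\
\{\xi_k,\zeta_k\}=\{\xi_{2\ell+1-k},\zeta_k\}=d_k .
\end{gather*}
If $l_1<\dots<l_n$ are the positions of $i$ in the doubled word, then the $i$-th row of vertices is
\[
\xi_{l_1},\quad \xi_{l_2}-\xi_{l_1},\quad\dots,\quad \xi_{l_n}-\xi_{l_{n-1}},\quad \eta_i-\xi_{l_n}.
\]
These vertices have multiplier $d_i$, and only the two ends are frozen. The remaining vertices are the $\zeta_k$, which are mutable and have multiplier $d_k$. For consecutive positions $l<l'$ of $i$ we have
\begin{equation}\label{pair}
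\{\xi_{l'}-\xi_l,\xi_s\}=\begin{cases}d_i& s=l,l',\\ (\alpha_i,\alpha_{j_s})& l<s<l',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Each $\eta_i$ is orthogonal to all mutable vertices. It follows that these data form a seed in which no mutable variable is central.

This is the quiver of \cite{Ip1,Ip2}, written in a basis adapted to its rows, up to conventions on the direction of words and arrows and on the normalization of $q$. For $J=\emptyset$ it is a seed of $\mathscr P_{\G,\odot}$; see \cite[\S3.3]{IY}. The proofs of our two theorems use only the definition above.

Let $\bT_J$ and $\OJ$ be the torus and the cluster algebra of this seed. We abbreviate their extensions to $\K$ by $\bT_\K$ and $\mathcal O_\K$. We grade them by
\[
\deg\xi_l=(0,\alpha_{j_l}),\qquad \deg\eta_i=(\alpha_i,\alpha_i),\qquad \deg\zeta_k=0 .
\]
The sublattice of degree zero is spanned by the mutable vertices, so mutations preserve the grading.

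\begin{lemma}\label{row}
For each $i$ there is a mutation equivalent seed in which $X_{\xi_{l_1}}+\dots+X_{\xi_{l_n}}=X'_{\xi_{l_1}}$ and $X_{\eta_i}=X'_{\eta_i}$.
\end{lemma}
\begin{proof}
Mutate at $\xi_{l_n}-\xi_{l_{n-1}}$. By \eqref{pair}, the last two terms of the sum merge into $X'_{\xi_{l_{n-1}}}$. The other terms, the earlier vertices of the row, and $X_{\eta_i}$ do not change. Repeat.
\end{proof}

\section{Quantum Flag Varieties}

Let $C=\bigoplus_{\lambda\in P_J^+}V(\lambda)$. It is a $U$-module algebra under the projections $V(\lambda)\otimes V(\lambda')\to V(\lambda+\lambda')$ that send $v_\lambda\otimes v_{\lambda'}$ to $v_{\lambda+\lambda'}$. In this section we describe $C$ inside a quantum torus.

\subsection{Feigin's homomorphism}
Let $M=\Z^\ell\times P_J$, and let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of $\Z^\ell$. For $m=(a_1,\dots,a_\ell,\lambda)$ put
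\[
\mu_k=\lambda-\sum_{l\geq k}a_l\alpha_{i_l},\qquad \wt=\mu_1,\qquad h_k=\langle\mu_k,\alpha_{i_k}^\vee\rangle+a_k=\langle\mu_{k+1},\alpha_{i_k}^\vee\rangle-a_k .
\]
We regard $a_k,\lambda,\mu_k,h_k$ as linear functions of $m$. Let $\T$ be the $\K$-algebra with basis $\{t^m\}_{m\in M}$ and product
\[
t^mt^{m'}=q^{\sum_kd_kh_k(m)a_k(m')}\,t^{m+m'}.
\]
It is graded by $\lambda$ and by $\wt$, and \emph{homogeneous} refers to both gradings. Let $\T_0$ be the part with $\lambda=0$, and let $t_k=t^{\epsilon_k}$. For $k<l$ we have $t_kt_l=q^{(\alpha_{i_k},\alpha_{i_l})}t_lt_k$.

Write $L_f$ and $R_f$ for left and right multiplication by $f$. For a linear function $\chi$ on $M$, let $q^\chi$ be the operator $t^m\mapsto q^{\chi(m)}t^m$. Put $K_\mu=q^{(\mu,\wt)}$. The product formula gives
\begin{equation}\label{LR}
R_{t_k}t^m=q_k^{h_k(m)}t^{m+\epsilon_k},\qquad L_{t_k}K_{i_k}^{-1}t^m=q_k^{-h_k(m)}t^{m+\epsilon_k}.
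\end{equation}

For $f\in V(\lambda)$ let $\theta(f)$ be the coefficient of $v_\lambda$. Feigin's homomorphism is
\[
\Phi:C\longrightarrow\T,\qquad \Phi(f)=\sum_{a\in\mathbb N^\ell}\theta\big(E_{i_\ell}^{(a_\ell)}\cdots E_{i_1}^{(a_1)}f\big)\,t^{(a,\lambda)} .
\]
It is multiplicative because $\Delta E_i^{(n)}=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)}$. On a vector of weight $\mu$ we have $E_i^{(a+1)}F_i=F_iE_i^{(a+1)}+[\langle\mu,\alpha_i^\vee\rangle+a]_iE_i^{(a)}$. Therefore $\Phi$ intertwines $F_i$ with the operator
\begin{equation}\label{F}
F_it^m=\sum_{k:\,i_k=i}[h_k(m)]_i\,t^{m+\epsilon_k},\qquad\text{that is,}\qquad F_i=\frac{R_{\tau_i}-L_{\tau_i}K_i^{-1}}{q_i-q_i^{-1}},\quad \tau_i=\sum_{i_k=i}t_k .
\end{equation}

\subsection{The image of Feigin's homomorphism}
Let $k^+$ be the least $l>k$ with $i_l=i_k$, or $\infty$ if there is none. Call $k$ \emph{exchangeable} if $k^+\ne\infty$. Define
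\[
c_k=h_k-h_{k^+}\quad(\text{with }h_\infty=0),\qquad c_{\hat k}=a_k\quad(k\text{ special}),
\]
and put $d_{\hat k}=d_k$. The index $v$ now runs over all the $k$ and $\hat k$. The indices that are not exchangeable, including all $\hat k$, are called \emph{boundary} indices. Let $N$ be the lattice of functions on $M$ spanned by the $d_ka_k$ and the $(\alpha_i,\lambda)$ with $i\notin J$.

\begin{lemma}\label{coord}
The $c_v$ form a basis of $\Hom(M,\Z)$, and the $d_vc_v$ form a basis of $N$.
\end{lemma}
\begin{proof}
By unitriangularity we may replace the $a_k$ by the $h_k$, and then by the $c_k$, in the obvious basis of $\Hom(M,\Z)$. Likewise we may replace the $d_ka_k$ by the $d_kc_k$ in the basis of $N$, since $(\alpha_{i_k},\alpha_{i_l})\in d_l\Z$. On the common kernel of the $h_k$ we have $\mu_k=s_{i_k}\mu_{k+1}$, and hence $a_k=-\langle w\lambda,\gamma_k^\vee\rangle$. If $\gamma_k=\alpha_i$, this equals $\langle\lambda,\alpha_{i^*}^\vee\rangle$. So the $c_{\hat k}$, respectively the $d_kc_{\hat k}$, can replace the remaining basis vectors.
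\end{proof}

For exchangeable $k$ put $Y_k=q_k^{-1}t_{k^+}^{-1}t_k$. The $Y_k^{\pm1}$ generate the part of $\T_0$ of weight zero. By \eqref{LR},
\begin{equation}\label{Y}
Y_kt^m=q_k^{-2c_k(m)}t^mY_k .
\end{equation}
Let $\T_{v,n}$ be the span of the $t^m$ with $c_v(m)=n$. For boundary $v$ and exchangeable $k$ define
\[
\T^{(v)}=\bigoplus_{n\geq0}\T_{v,n},\qquad \T^{(k)}=\bigoplus_{n\geq0}\T_{k,n}\ \oplus\ \bigoplus_{n>0}p_n(Y_k)\T_{k,-n},
\]
where $p_n$ is formed with $q_k$. These are graded subalgebras: the second is the intersection of $\T$ with its mutation at $Y_k$. By \eqref{Y},
\begin{equation}\label{sides}
p_n(L_{Y_k})\T_{k,-n}=p_n(R_{Y_k}^{-1})\T_{k,-n}.
\end{equation}

\begin{proposition}\label{cone}
The map $\Phi$ is an isomorphism from $C$ onto $\bigcap_v\T^{(v)}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the inclusion.} We compute
\begin{equation}\label{ck}
c_k(\epsilon_l)=\begin{cases}-1& l=k,k^+,\\ -\langle\alpha_{i_l},\alpha_{i_k}^\vee\rangle\geq0& k<l<k^+,\\ 0&\text{otherwise.}\end{cases}
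\end{equation}
If $k$ is exchangeable, then $t_k+t_{k^+}=p_1(Y_k)t_{k^+}$, so all $\tau_i$ lie in $\T^{(k)}$. If $k^+=\infty$, the only term of \eqref{F} that lowers $c_k=h_k$ lowers it by one, and it vanishes when $h_k=0$. No term lowers $a_k$. Thus every $F_i$ preserves every $\T^{(v)}$. For $\lambda\in P_J^+$ the element $\Phi(v_\lambda)=t^{(0,\lambda)}$ lies in all $\T^{(v)}$. Hence so does $\Phi(C)$.

\emph{Step 2: the case $q=1$.} Let $\G$ be the simply connected complex group, with one-parameter subgroups $x_i,y_i$, and let $\PP\supset\B$ be the parabolic subgroup of type $J$. Put $y(t)=y_{i_1}(t_1)\cdots y_{i_\ell}(t_\ell)$.

We use the Deodhar decomposition \cite{De} of the open cell $\B w\PP/\PP\cong\B w\B/\B$. Its components are indexed by the distinguished subexpressions of our word, and the codimension of a component is its number of ascents. By \cite[Proposition 5.2]{MR}, a component is parametrized by replacing a factor $y_i(\cdot)$ of $y(t)$ with $\dot s_i$ at each ascent, and with $x_i(\cdot)\dot s_i^{-1}$ at each descent. So $t\mapsto y(t)\PP$ embeds $(\mathbb C^*)^\ell$ as an open subset of $\G/\PP$. Its complement has the following prime divisors:
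\begin{itemize}
\item for each $k$, the closure $D_k$ of the component with an ascent at $k$ and, if $k^+\neq\infty$, a descent at $k^+$;
\item for each special $k$, the Schubert divisor $D_{\hat k}=\overline{\B s_{\gamma_k}w\PP/\PP}$.
\end{itemize}

Fix $\lambda\in P_J$. Let $f(t)$ be a Laurent polynomial that, placed in degree $\lambda$, satisfies the conditions defining all $\T^{(v)}$ at $q=1$. Let $\varphi$ be the rational function on $\G$ with $\varphi(y(t)p)=f(t)\lambda(p)$ for $p\in\PP$. We claim that $\varphi$ is regular. For each divisor we give birational coordinates, one of them called $u$, in which $y(t)\PP$ extends to $u=0$ and maps this hyperplane dominantly onto the divisor. The two discrete valuation rings then coincide, so regularity can be tested along $u=0$.

For $D_{\hat k}$ take $u=t_k$. Deleting the $k$-th letter gives a reduced word of $s_{\gamma_k}w$, and regularity is the condition $a_k\geq0$.

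For $D_k$ put $i=i_k$, $u=t_k^{-1}$, and $t'_l=t_lu^{\langle\alpha_{i_l},\alpha_i^\vee\rangle}$ for $k<l<k^+$. Let $g(t)=\prod_{k<l<k^+}y_{i_l}(t_l)$ and $b=\alpha_i^\vee(t_k)x_i(u)$. From $y_i(t_k)=x_i(u)\dot s_ib$ we get
\[
y_i(t_k)g(t)=x_i(u)\dot s_i\,g(t')\,b,\qquad b\,y_i(t_{k^+})=\dot s_i^{-1}x_i(-u)\,y_i(t_k+t_{k^+}).
\]
If $k^+=\infty$, then $y(t)b^{-1}$ is regular at $u=0$ and parametrizes the component there. We have $\varphi(y(t)b^{-1})=u^{\langle\lambda,\alpha_i^\vee\rangle}f(t)$, and each monomial contributes order $c_k(m)\geq0$ in $u$. If $k^+\ne\infty$, use $t_k+t_{k^+}$ as a coordinate in place of $t_{k^+}$. Then $y(t)$ is regular at $u=0$ and parametrizes the component there. A monomial has order $c_k(m)$ by \eqref{ck}, and $1+t_k/t_{k^+}$ has order $1$. So $f$ is regular along $u=0$. This proves the claim.

By the Borel--Weil theorem, these $f$ form a space of dimension at most $\dim V(\lambda)$, and the space is zero if $\lambda$ is not dominant.

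\emph{Step 3: specialization.} A finite-dimensional subspace of $\bigcap_v\T^{(v)}$ in degree $\lambda$ has a basis that is regular and linearly independent at $q^{1/2}=1$. Divisibility by $p_n$ survives this specialization. So the bound of Step 2 holds over $\K$ as well. At $q=1$ the map $\Phi$ restricts matrix coefficients to the dense set $y(t)\PP$, and is injective. Hence $\Phi$ is injective over $\K$, and the bound is attained.
\end{proof}

We identify $C$ with its image. It contains all $t^m$ in the orthant $\{c_v\geq0\text{ for all }v\}$. Let $\mathcal R$ be the intersection of the $\T^{(k)}$ over the exchangeable $k$ only.

\subsection{A symmetry}
The assignment
\[
q^{1/2}\mapsto q^{-1/2},\qquad E_i\mapsto F_{i^*}K_{i^*},\qquad F_i\mapsto K_{i^*}^{-1}E_{i^*},\qquad K_\mu\mapsto K_{\mu^*}
\]
defines a semilinear automorphism $\psi$ of $U$ that respects the coproduct.

\begin{lemma}\label{psi}
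There is a semilinear ring automorphism $\psi$ of $C$ that preserves each $V(\lambda)$ and satisfies $\psi(uf)=\psi(u)\psi(f)$. It extends to a ring homomorphism $\mathcal R\to\T$ that preserves $\lambda$ and acts on weights by $w_0$.
\end{lemma}
\begin{proof}
For $\lambda\in P_J^+$ let $m(\lambda)$ be the element of degree $\lambda$ on which all $h_k$ vanish. By the proof of Lemma \ref{coord} it lies in the orthant. By \eqref{F}, $t^{m(\lambda)}$ is a lowest weight vector of $V(\lambda)$. So there is a unique $\psi$-equivariant bijection of $V(\lambda)$ sending $v_\lambda$ to $t^{m(\lambda)}$. It is multiplicative, because $t^{m(\lambda)}t^{m(\lambda')}=t^{m(\lambda+\lambda')}$ and $V(\lambda+\lambda')$ occurs once in $V(\lambda)\otimes V(\lambda')$.

Let $S\subset C$ be the set of nonzero multiples of monomials with $c_k=0$ for all exchangeable $k$. By \eqref{Y}, its elements commute up to a scalar with every homogeneous element. By Proposition \ref{cone}, $\mathcal R=C[S^{-1}]$. It remains to show that $\psi(s)$ is a unit of $\T$ for $s\in S$.

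The element $\psi(s)$ is homogeneous and commutes up to a scalar with every monomial in $C$. If $t^m$ and $t^{m'}$ occur in it, then $t^{m-m'}$ is central in $\T$ and is a monomial in the $Y_k$. By \eqref{Y} and Lemma \ref{coord}, $m=m'$. So $\psi(s)$ is a multiple of a monomial.
\end{proof}

\section{Cluster Realization of Quantum Differential Operators}

\subsection{An action of the cluster torus}
Let $\E$ be the span of the operators $L_{t^n}q^{2\chi}$ on $\T$, where $n\in\Z^\ell$ and $\chi\in N$. These operators are linearly independent, even after restriction to $C$, by the independence of characters. So $\E$ is a quantum torus. Let $\E_\beta$ be its part of weight $\beta$.

The algebra $\E$ contains $Z$ and the $K_{2\mu}$ with $\mu\in Q$. By \eqref{LR}, $R_{t_k}K_{i_k}^{-1}=L_{t_k}q_k^{2h_k}K_{i_k}^{-2}$. It follows that, up to scalars, the monomials of $\E$ are exactly the operators
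\begin{equation}\label{LRH}
L_fR_gH,\qquad H=K_{\wt g+2\mu}\,\sigma_\nu\qquad(\mu,\nu\in Q),
\end{equation}
where $f$ and $g$ are monomials of $\T_0$.

The formulas
\[
X_{\xi_k}\mapsto R_{t_k},\qquad X_{\xi_{2\ell+1-k}}\mapsto-L_{t_k}K_{i_k}^{-1},\qquad X_{\eta_i}\mapsto K_i^{-1},\qquad X_{\zeta_k}\mapsto-q_k^{-1-2a_k}
\]
respect the commutation relations of $\bT_\K$. They define a representation $\pi$ on $\T$. For consecutive positions $l<l'$ of $i$ we have $X_{\xi_{l'}-\xi_l}=q_i^{-1}X_{\xi_l}^{-1}X_{\xi_{l'}}$. Using \eqref{LR}, we find that the mutable variables act by
\begin{equation}\label{mutable}
L_{Y_k}\ \text{ and }\ R_{Y_k}^{-1}\quad(k\text{ exchangeable}),\qquad -q_v^{-1-2c_v}\quad(v\text{ boundary}).
\end{equation}
Thus each exchangeable index gives two mutable vertices, and each boundary index gives one.

\begin{lemma}\label{torus}
The map $\pi$ sends the part of $\bT_\K$ of degree $(\beta,\gamma)$ bijectively onto $\E_{\beta-\gamma}K_{-\gamma}$. It sends the central elements of degree zero onto $Z$.
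\end{lemma}
\begin{proof}
We have $L_{Y_k}R_{Y_k}^{-1}=q_k^{-2c_k}$. By Lemma \ref{coord}, the exponents of the operators \eqref{mutable} form a basis of the lattice of $\E_0$. This settles degree zero. The other degrees follow by multiplying by powers of the $X_{\xi_{2\ell+1-k}}$ and $X_{\eta_i}$. Finally, $L_{t^n}q^{2\chi}$ commutes with the image of $\pi$ exactly when $n=0$ and $\chi$ depends only on $\lambda$.
\end{proof}

\begin{example}
For $\mathfrak{sl}_2$, the space $V(\lambda)$ is spanned by the $t^{(a,\lambda)}$ with $0\le a\le\lambda$. The two mutable variables act by $-q^{-1-2a}$ and $-q^{-1-2(\lambda-a)}$. The two conditions $(L_v)$ say that a difference operator respects the two ends of this interval.
\end{example}

\subsection{A criterion for universal Laurentness}
Let $\E_C=\{D\in\E\mid D(C)\subset C\}$.

\begin{proposition}\label{criterion}
A homogeneous element $x\in\bT_\K$ lies in $\mathcal O_\K$ if and only if $\pi(x)$ preserves $C$. Every element of $\E_C$ is a sum of operators \eqref{LRH} with homogeneous $f,g\in\mathcal R\cap\T_0$.
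\end{proposition}
\begin{proof}
The $X_{\eta_i}^{\pm1}$ lie in $\mathcal O_\K$ and preserve $C$. So we may assume that $x$ has degree $(\beta,0)$, and identify $x$ with $D=\pi(x)\in\E$.

\emph{Step 1: the Laurent conditions imply $D(C)\subset C$.} Decompose $\E$ according to the cosets of the lattice spanned by the exponents of all $L_{Y_k}$ and $R_{Y_k}$. By Lemma \ref{torus}, each summand is identified with a tensor product of two weight spaces of $\T_0$ by $f\otimes g\mapsto L_fR_gH$, for a fixed $H$. The Laurent conditions at the vertices $L_{Y_k}$ and $R_{Y_k}^{-1}$ hold separately in each summand. By \eqref{Y} and \eqref{sides}, they say that the tensor lies in $\T^{(k)}\otimes\T$ and in $\T\otimes\T^{(k)}$. Hence it lies in $\mathcal R\otimes\mathcal R$. So $D$ has the form stated in the proposition, and it preserves each algebra $\T^{(k)}$.

Let $v$ be a boundary index. The component of $D$ in $\bT_{v,s}$ lowers $c_v$ by $s$. For $X_\xi\in\bT_{v,s}$ with $s>0$,
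\begin{equation}\label{bdry}
p_s(X_v)X_\xi=X_\xi\prod_{j=0}^{s-1}(1+q_v^{2j+1}X_v),
\end{equation}
and the $j$-th factor on the right vanishes on $\T_{v,j}$. So $D$ preserves $\T^{(v)}$. By Proposition \ref{cone}, it preserves $C$.

From now on we assume $D(C)\subset C$ and verify the Laurent conditions.

\emph{Step 2: $D$ preserves each $\T^{(v)}$.} Fix $f\in\T^{(v)}$. The function $m\mapsto(t^m)^{-1}D(t^mf)$ on the lattice $\ker c_v$ is a finite sum of characters with coefficients in $\T$. When all the other coordinates of $m$ are large, $t^mf\in C$, so the value lies in $\T^{(v)}$. By the independence of characters, all the coefficients lie in $\T^{(v)}$. Taking $m=0$ gives $Df\in\T^{(v)}$.

\emph{Step 3: boundary vertices.} For $s>0$, write the component of $D$ in $\bT_{v,s}$ as $\sum_\xi X_\xi f_\xi(X_v)$, where the $\xi$ are distinct modulo $\Z e_v$. By Step 2 it kills $\T_{v,j}$ for $0\le j<s$. Since $d_vc_v$ is a basis vector of $N$, elements of $N$ that are distinct modulo $d_vc_v$ have distinct restrictions to $\ker c_v$. So the $X_\xi$ are linearly independent as operators on $\T_{v,j}$. Hence $f_\xi(-q_v^{-1-2j})=0$ for $0\le j<s$. By \eqref{bdry}, this is $(L_v)$.

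\emph{Step 4: the other vertices.} Let $X$ be $L_{Y_k}$ or $R_{Y_k}^{-1}$. The space of operators preserving $\T^{(k)}$ is stable under conjugation by both. So in this step we may replace $D$ by a joint eigencomponent, which still preserves $\T^{(k)}$. Say $XD=q_k^{2s}DX$ with $s>0$. Such a component shifts $c_k$ by a constant.

Let $c_k(m)=-n$ with $n$ large. Then $p_n(X)t^m\in\T^{(k)}$, and
\[
D\,p_n(X)t^m=p_n(q_k^{-2s}X)\,Dt^m
\]
is an element of $\T^{(k)}$ with $c_k\le-s$. By \eqref{sides} it lies in $p_s(X)\T$. The polynomials $p_n(q_k^{-2s}X)$ and $p_s(X)$ are coprime. Therefore $Dt^m\in(X-z)\T$ for every root $z$ of $p_s$.

Choose representatives of $\Z^\ell$ modulo $\Z(\epsilon_k-\epsilon_{k^+})$. Write $D=\sum f_{n',\chi}(X)L_{t^{n'}}q^{2\chi}$, with $n'$ among these representatives. For fixed $m$, the classes of the $t^{m+n'}$ in $\T/(X-z)\T$ are linearly independent. Hence $\sum_\chi f_{n',\chi}(z)q^{2\chi(m)}=0$ for each $n'$ and all $m$ in a half-space. By the independence of characters, every $f_{n',\chi}(z)$ vanishes. The roots of $p_s$ are simple, so $p_s$ divides every $f_{n',\chi}$. This is the Laurent condition at $X$.

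Theorem \ref{onestep} now gives $x\in\mathcal O_\K$.
\end{proof}

By Lemma \ref{torus} and Proposition \ref{criterion},
\begin{equation}\label{cross}
\mathcal O_\K\cong\E_C\rtimes\K[X_{\eta_i}^{\pm1}].
\end{equation}

\subsection{The homomorphism from the quantum group}

\begin{lemma}\label{stable}
Conjugation by $\psi$ maps $\E_C$ into itself. The algebra $U^\ev$ acts on $C$ by elements of $\E_C$.
\end{lemma}
\begin{proof}
Write $D\in\E_C$ as in Proposition \ref{criterion}. By Lemma \ref{psi}, on $C$ the operator $\psi D\psi^{-1}$ is the sum of the terms $L_{\psi f}R_{\psi g}K_{-\wt\psi g+2\mu^*}\sigma_{-\nu}$. These lie in $\E$ by \eqref{LRH}. Next, $K_{2\mu}\in\E_C$, and $F_iK_i\in\E_C$ by \eqref{F}. Finally, $E_i=q_i^2\psi(F_{i^*}K_{i^*})$.
\end{proof}

Together with \eqref{cross}, this defines a graded homomorphism $\kappa_J:\Dq\to\mathcal O_\K$ for which $\pi\circ\kappa_J$ is the usual action on $C$. By \eqref{F},
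\begin{equation}\label{kappa}
\kappa_J(F_i)=\frac1{q_i-q_i^{-1}}\sum_{j_l=i}X_{\xi_l},\qquad \kappa_J(\tK_i)=X_{\eta_i}.
\end{equation}

\begin{remark}\label{same}
The homomorphisms of \cite{SS2,Ip1,Ip2,GS} satisfy \eqref{kappa} after rescaling the generators, and this forces them to equal $\kappa_J$. Indeed, let $\kappa'$ be a graded homomorphism to $\mathcal O_\K$ that satisfies \eqref{kappa}, with $\kappa'(K_i\tK_i)$ central. It makes $V(\lambda)$ a module on which $K_i\tK_i$ is a scalar. The operator $E_i'=\pi\kappa'(E_i)$ kills $v_\lambda$ for reasons of weight. Applying it to $F_i^{\langle\lambda,\alpha_i^\vee\rangle+1}v_\lambda=0$ shows that the scalar is $1$. So $E_i'-E_i$ commutes with all $F_j$ and kills $v_\lambda$. It is therefore zero on $C$, and $\kappa'=\kappa_J$ by Lemma \ref{torus}.
\end{remark}

\begin{proposition}\label{finite}
For $D\in\E_C$, the operator $DK_{-4n\rho}$ is ad-finite for all large $n$.
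\end{proposition}
\begin{proof}
We may assume that $D=\pi(x)$, with $x\in\mathcal O_\K$ of degree $(\beta,0)$. Fix $i$ and put $y=\kappa_J(F_i\tK_i^{-1})$, so that $\pi(y)=F_iK_i$. In the seed of Lemma \ref{row}, $y$ is a multiple of $X'_{\xi_{l_1}-\eta_i}$. In the same seed, $x$ is a finite combination of monomials $x'=X'_\xi$ of degree $(\beta,0)$. For each of them,
\[
yx'=q^rx'y,\qquad r=2\{\xi_{l_1}-\eta_i,\xi\}\equiv(\alpha_i,\beta)\pmod{2d_i}.
\]
To see the congruence, note that the pairing lies in $d_i\Z$ when $\xi$ is a mutable vertex, and equals $\frac12(\alpha_i,\alpha_j)$ when $\xi$ is the frozen vertex of degree $(\alpha_j,0)$. Formula \eqref{ad} gives
\[
\ad(y)^px'=\prod_{s=0}^{p-1}\big(q^r-q^{(\alpha_i,\beta)-2sd_i}\big)\,x'y^p .
\]
This vanishes for large $p$ as soon as $r\le(\alpha_i,\beta)$. Multiplying $x'$ by $K_{-4n\rho}$ lowers $r$ by $4nd_i$. So $\ad(F_iK_i)$ is nilpotent on $DK_{-4n\rho}$ for large $n$.

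Apply the same result to $\psi D\psi^{-1}\in\E_C$. Since $\psi$ fixes $K_{-4n\rho}$, we find that $\ad(E_i)$ is also nilpotent on $DK_{-4n\rho}$ for large $n$. Now use Lemma \ref{lus}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
We first realize $\M$ inside the torus. For $\lambda\in P_J^+$ write $V(\lambda)=\mathcal N_\lambda t^{(0,\lambda)}$, with $\mathcal N_\lambda\subset\T_0$. Right multiplication by $v_{\lambda'}$ shows that $\mathcal N_\lambda\subset\mathcal N_{\lambda+\lambda'}$, compatibly with the $E_i$. Let $\mathcal N$ be the union of the $\mathcal N_\lambda$.

The algebra $\E$ acts $Z$-linearly on $\T_0\otimes Z$, in such a way that each evaluation map $f\otimes z\mapsto z(\lambda)ft^{(0,\lambda)}$ is equivariant. By the independence of characters in $\lambda$, the subalgebra $\E_C$ preserves $\mathcal N\otimes Z$. It acts faithfully there.

Let $\theta$ denote the constant term. The map $f\mapsto(u\mapsto\theta(uf))$ is a homomorphism of $U^\ev$-modules $\mathcal N\otimes Z\to\M$, as one checks by evaluating at large $\lambda$. It identifies $\mathcal N_\lambda$ with the dual of $U^+/\sum_iE_i^{\langle\lambda,\alpha_i^\vee\rangle+1}U^+$. By \eqref{coind} it is an isomorphism. Thus $\E_C\subset\End_Z\M$.

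Let $A\subset\E_C\cap\cL_J$ be the image of $U^\fin\otimes Z$.

\begin{lemma}\label{rank}
For every simple finite-dimensional $V$, the $Z$-modules $\Hom_U(V,A)$ and $\Hom_U(V,\cL_J)$ have the same rank, and this rank is at most $\dim V^J$.
\end{lemma}
\begin{proof}
Let $\phi_1,\dots,\phi_s\in\Hom_U(V,\cL_J)$ be independent over $Z$. Then some $s\times s$ minor of their matrix entries on $\mathcal N$ is nonzero. Choose $\lambda\in P_J^+$ at which this minor does not vanish, and so large that $\mathcal N_\lambda$ contains the vectors involved.

By \eqref{coind}, the fiber $\M_\lambda$ has a single line of highest weight vectors. So $V(\lambda)$ is its only nonzero finite-dimensional submodule, and ad-finite operators preserve it. The $\phi_j$ therefore restrict to independent maps $V\to\End V(\lambda)$. Lemma \ref{lus} gives $s\le\dim V^J$.

The map $U^\fin\to\End V(\lambda)$ is a surjection of semisimple modules, so these restrictions lift to $\Hom_U(V,U^\fin)$. The same minor of the lifts is nonzero at $\lambda$. Hence the lifts are independent over $Z$.
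\end{proof}

Let $D\in\cL_J$. By Lemma \ref{rank}, $zD\in A$ for some nonzero $z\in Z$. Write
\[
zD=\sum z_{n,\chi}L_{t^n}q^{2\chi},\qquad z_{n,\chi}\in Z,\quad \chi\in\textstyle\sum_k\Z\,d_ka_k .
\]
This operator maps $\M$ into $z\M$. The exponents $a$ with $t^a\in\mathcal N$ include the projection of the orthant, which is a semigroup generating $\Z^\ell$. For these $a$ we get $\sum_\chi q^{2\chi(a)}z_{n,\chi}\in zZ$. By the independence of characters, $z$ divides every $z_{n,\chi}$. So $D\in\E$. By Lemma \ref{sat} and Proposition \ref{criterion}, $D\in\E_C$.

We have shown that $\cL_J\subset\E_C$. With Proposition \ref{finite} this gives
\[
\E_C=\bigcup_n\cL_JK_{4n\rho}=\cL_J[K_{4\rho}].
\]
Part b) now follows from \eqref{cross}. By Lemma \ref{rank}, every element of $\mathcal O_\K$ is carried into $\kappa_J(\Dq)Z$ by some nonzero element of $Z$. This is one inclusion in part a). The other follows from Lemma \ref{sat}, after clearing denominators in $\K$. \qed

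\section{Generation by the Quantum Group}\label{sec:gen}

\subsection{A reformulation}
Let $\check Z$ be the $\overline\K$-span of the functions $q^{(\mu,\lambda)}$ on $P_J$, with $\mu\in P$. It is a Laurent polynomial ring and is free over $Z$. The module $\check\M=\M\otimes_Z\check Z$ is a $\check U$-module. We write $\M_\lambda$ for its fiber at a $\overline\K$-point $\lambda$ of $\check Z$. Put $\check\cL=\cL_J\otimes_Z\check Z$, and let $\check A\subset\check\cL$ be the image of $\check U^\fin\otimes\check Z$.

\begin{lemma}\label{full}
The set $J$ is full if and only if $\check A=\check\cL$. This holds if, for every point $\lambda$ and every simple finite-dimensional $V$, the image of $\check U^\fin$ in $\End\M_\lambda$ contains $V$ at least $\dim V^J$ times.
\end{lemma}
\begin{proof}
The units of $\mathcal O_\K$ are the multiples of monomials that commute with all mutable variables. By \eqref{mutable}, up to scalars and the $X_{\eta_i}$, they are the $q^{2\chi}$ with $\chi\in N$ vanishing on all $\epsilon_k-\epsilon_{k^+}$. These are the operators $K_{2\mu}q^{-2(\mu,\lambda)}\sigma_\nu$ with $\mu\in P$ and $\nu\in Q$. After extension to $\check Z$, they generate together with $U^\ev$ the algebra $\bigcup_{\mu\in P^+}\check AK_{2\mu}$. By Theorem \ref{main} and faithful flatness, $J$ is full if and only if this algebra contains $\check\cL$.

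Suppose that it does, and let $V\subset\check\cL$ be a finite-dimensional submodule. Then $VK_{-2\mu}\subset\check A$ for all $\mu$ in a translate of $P^+$. The set of $y\in\check U^\fin$ with $Vy\subset\check A$ is ad-stable. So it contains the central elements of Theorem \ref{JL} 1) for these $\mu$. Their images in $\check Z$ have no common zero. Indeed, by Weyl's formula, the value of the character of $V(\mu)^*$ at a fixed point is an exponential polynomial in $\mu$. It equals $1$ at $\mu=0$, so it cannot vanish on a translate of $P^+$. Hence $V\subset\check A$, which proves the first claim.

For the second claim fix $\lambda$ and put $s=\dim V^J$. By assumption there are $s$ elements of $\Hom_U(V,\check A)$ with an $s\times s$ minor of matrix entries that is nonzero at $\lambda$. By Lemma \ref{rank} and Cramer's rule, they span $\Hom_U(V,\check\cL)$ once this minor is inverted. So $\check\cL/\check A$ vanishes locally at every point.
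\end{proof}

\subsection{The Borel case}
Let $J=\emptyset$. The dual Verma module $\M_\lambda$ has a simple Verma module among its composition factors. So its annihilator is centrally generated, by Theorem \ref{JL} 3). By part 2) of that theorem, the image of $\check U^\fin$ contains $V$ exactly $\dim V_0$ times. Lemma \ref{full} proves Theorem \ref{gen} a).

Comparing ranks, we see that the surjection $\check U^\fin\otimes_{Z(\check U)}\check Z\to\check\cL$ is injective. Inverting the Cartan elements gives
\begin{equation}\label{borel}
\E_C\otimes_Z\check Z\ \cong\ \check U^\ev\otimes_{Z(\check U)}\check Z .
\end{equation}

By \cite{GS}, the Weyl group acts faithfully on $\mathcal O_q(\mathscr P_{\G,\odot})$ by graded cluster automorphisms that fix the image of $\Dq$.

\begin{corollary}\label{recover}
The map $\kappa_\emptyset$ is an isomorphism from $\Dq$ onto $\mathcal O_q(\mathscr P_{\G,\odot})^W\otimes\K$.
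\end{corollary}
\begin{proof}
It is injective by \eqref{borel}. Let $Z'\subset Z$ be the image of the center of $U^\ev$. By the Harish-Chandra theorem, it is the ring of invariants of the shifted Weyl group action. The cluster action of $W$ preserves $Z$ and fixes $Z'$. It is faithful on $Z$ by Theorem \ref{main} a). By Galois theory its ring of invariants is also $Z'$.

Let $x\in\E_C^W$. Then $zx\in U^\ev Z$ for some nonzero $z$, which we may take in $Z'$. Averaging over $W$ gives $zx\in U^\ev$. The ring $Z(\check U)$ is a direct summand of $\check Z$ with torsion-free complement, and $\check U^\ev$ is flat over it. So \eqref{borel} gives $x\in\check U^\ev$. Finally, $U^\ev\otimes\overline\K$ is the part of degree zero for the $P/Q$-grading of the domain $\check U^\ev$. Hence $x\in U^\ev$.
\end{proof}

In type ADE, the passage from this statement to the integral one \eqref{shen} is the comparison of leading terms in \cite[\S5.4]{Sh}, which we do not repeat.

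\subsection{Type A}
Let $\g=\mathfrak{sl}_n$. Let $\mathfrak o\subset\overline\K$ be the valuation ring at $q=1$, with maximal ideal $\mathfrak m$ and residue field $\overline{\mathbb Q}$. We use two known facts.

First, the reflection equation algebra $\mathcal B$ is a graded $U$-module algebra, generated in degree one, with an equivariant surjection onto $\check U^\fin$. Its $\mathfrak o$-form is free, and reduces modulo $\mathfrak m$ to $\overline{\mathbb Q}[\mathfrak{gl}_n]$ with the adjoint action \cite{DM,KS}.

Second, let $\mathfrak u$ be the nilradical of a parabolic subalgebra with Levi factor of type $J$. Then the coordinate ring of the orbit closure $\G\mathfrak u$ contains $V$ exactly $\dim V^J$ times \cite{BoK,KP}.

Fix a point $\lambda$. The graded dual $\M_\lambda^*$ is a right generalized Verma module, generated over $\mathcal B$ by $\theta$. Choose an $\mathfrak o$-basis of weight vectors $b$ in degree one. Call $b$ \emph{active} if its weight is a positive root outside the Levi factor. For reasons of weight, $\theta b$ is a multiple of $\theta$ when $b$ is not active. Rescale the action of all the generators by one nonzero constant, so that these multiples lie in $\mathfrak m\theta$. Put $\Gamma=\theta\mathcal B_{\mathfrak o}$.

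Modulo $\mathfrak m$ the generators commute, and the inactive ones kill $\theta$. Nakayama's lemma, applied to the images of the elements of bounded degree, shows that the ordered monomials in the active generators span $\Gamma$. Comparison with the character of $\M_\lambda^*$ shows that they form a basis. Hence $\Gamma/\mathfrak m\Gamma$ is the $\overline{\mathbb Q}[\mathfrak{gl}_n]$-module $\overline{\mathbb Q}[\mathfrak u]$.

Choose $\dim V^J$ homogeneous equivariant maps $V\to\overline{\mathbb Q}[\mathfrak{gl}_n]$ that are independent on $\G\mathfrak u$. By equivariance they are independent on $\mathfrak u$. They lift to equivariant maps $\phi_j$ into $\mathcal B_{\mathfrak o}$, since the spaces of highest weight vectors have the same dimensions before and after reduction. The maps $\theta\phi_j(\cdot)$ from $V$ to $\M_\lambda^*$ are independent modulo $\mathfrak m$, and hence over $\overline\K$. Lemma \ref{full} proves Theorem \ref{gen} b).

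\subsection{The other types}
For an equivariant map $\phi:V\to\check\cL$ and a point $\lambda$, let $\ev_\lambda(\phi)\in V_0^*$ send $u$ to the eigenvalue of $\phi(u)$ on the highest weight vector of $\M_\lambda$.

\begin{lemma}\label{ev}
If $\M_{\lambda_0}$ is simple, then the functionals $\ev_{\lambda_0}(\phi)$ with $\phi\in\Hom_U(V,\check\cL)$ span a space of dimension $\dim V^J$.
\end{lemma}
\begin{proof}
We have $\Hom_U(V,\check\cL)=\Hom_U(V\otimes\check\M,\check\M)$. By duality this is a space of singular vectors in one weight space of $V^*\otimes\check\M^*$. So its formation commutes with localization at $\lambda_0$. After this localization, Nakayama's lemma shows that the natural map from the induced module to the coinduced module $\check\M$ is an isomorphism. By Frobenius reciprocity, evaluation on highest weight vectors identifies the homomorphisms $V\otimes\mathrm{Ind}\to\mathrm{Coind}$ with the Levi-invariant functionals on $V$.
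\end{proof}

By Lemma \ref{full}, it suffices to find $J$, $V$ and $\lambda_0$ such that $\M_{\lambda_0}$ is simple and the maps $\phi:V\to\check U^\fin$ give fewer functionals.

Let the highest weight of $V$ be the dominant short root, and let $U_i$ be the copy of $U_q(\mathfrak{sl}_2)$ at the node $i$. The space $V_0$ has a basis $\{u_i\}$ indexed by the short simple roots, with the following properties \cite[Chapter 5A]{Ja}. The vector $u_i$ lies in a three-dimensional $U_i$-submodule. For a suitable choice of signs, $u_k+u_i/[2]$ is $U_i$-invariant if $k$ is adjacent to $i$, and $u_k$ is $U_i$-invariant for the other $k\ne i$. If $\alpha_j$ is not short, then all of $V_0$ is $U_j$-invariant.

Fix an equivariant map $\phi:V\to\check U^\fin$. For $\lambda\in P$ let $g_i(\lambda)$ be the eigenvalue of $\phi(u_i)$ on a highest weight vector of weight $\lambda$. It is a Laurent polynomial in $q^\lambda$. Put $n_i=\langle\lambda+\rho,\alpha_i^\vee\rangle$ and $s_i\cdot\lambda=\lambda-n_i\alpha_i$. Then
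\begin{align}
g_k(s_i\cdot\lambda)&=g_k(\lambda)&&\text{if $u_k$ is $U_i$-invariant},\label{r1}\\
[n_i-1]\,g_i(s_i\cdot\lambda)&=-[n_i+1]\,g_i(\lambda)&&\text{if $\alpha_i$ is short},\label{r2}\\
g_k(s_i\cdot\lambda)&=g_k(\lambda)+\frac{[n_i]}{[n_i-1]}\,g_i(\lambda)&&\text{if $\alpha_i,\alpha_k$ are short and adjacent}.\label{r3}
\end{align}
These are instances of the known Weyl group symmetry of Harish-Chandra projections; compare \cite{KNV}. We recall the argument. By density we may assume $n_i>0$. In the Verma module, the vectors $F_i^pv_\lambda$ span a Verma module for $U_i$, and $F_i^{n_i}v_\lambda$ is a highest weight vector of weight $s_i\cdot\lambda$. An invariant operator commutes with $F_i$, which gives \eqref{r1}. The three-dimensional module occurs once among the endomorphisms of this $U_i$-module. So $\phi(u_i)$ acts there as a multiple of $F_iE_i-q^2E_iF_i$, which gives \eqref{r2}. The invariance of $u_k+u_i/[2]$ then gives \eqref{r3}. Note that \eqref{r2} forces $g_i(\lambda)=0$ when $n_i=1$.

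In both cases below we prescribe the coordinates $n_i$ of $\lambda_0$ on a subdiagram, and take all the others very negative. A composition factor of $\M_{\lambda_0}$ has highest weight $w'\cdot\lambda_0\le\lambda_0$, with $n_j>0$ for $j\in J$. Our choice forces $w'$ into the Weyl group of the subdiagram. So simplicity can be checked there.

\smallskip\noindent\emph{Non-simply-laced types.} Let $\alpha_j$ be a long simple root adjacent to a short one $\alpha_i$, and let $p=-\langle\alpha_j,\alpha_i^\vee\rangle\in\{2,3\}$. Take $J=\{j\}$ and $(n_i,n_j)=(1-p,1)$. For $p=2$ the orbit has no other point with $n_j>0$. For $p=3$ the only other such point is $(-1,1)$, which lies above $\lambda_0$. So $\M_{\lambda_0}$ is simple. The weight $s_j\cdot\lambda_0$ has $n_i=1$. By \eqref{r1}, $g_i(\lambda_0)=0$ for every $\phi$. Since $V^J=V_0$, the set $J$ is not full.

\smallskip\noindent\emph{Types D and E.} Choose a subdiagram $D_4$ with central node $2$ and outer nodes $1,3,4$. Take $J=\{1,2\}$ and $(n_1,n_2,n_3,n_4)=(1,1,-1,-1)$. On the subdiagram, $\lambda_0+\rho$ restricts to the root $\alpha_1+\alpha_2$. No other root pairs positively with both $\alpha_1$ and $\alpha_2$, so $\M_{\lambda_0}$ is simple.

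Put $\lambda^a=\lambda_0+\alpha_a-\alpha_1$ for $a\in\{1,3,4\}$. We claim that for $\{a,b,c\}=\{1,3,4\}$,
\begin{equation}\label{swap}
g_a(\lambda^b)=g_b(\lambda^a),\qquad g_c(\lambda^b)=g_c(\lambda^a).
\end{equation}
Start at $\lambda=\lambda^a-t\varpi_b$, with $t$ a large integer. There $n_a=n_2=1$, so $g_a=g_2=0$. Put $\delta=g_b(\lambda)$ and $\varepsilon=g_c(\lambda)$. Apply $s_b$, $s_2$ and $s_a$ in turn. The relevant coordinates $n_i$ at the three steps are $-1-t$, $-t$ and $1-t$. By \eqref{r1}--\eqref{r3}, the first step gives
\[
g_2=\frac{[t+1]}{[t+2]}\,\delta,\qquad g_a=0,\qquad g_c=\varepsilon .
\]
The second step gives
\[
g_a=\frac{[t]}{[t+2]}\,\delta,\qquad g_c=\varepsilon+\frac{[t]}{[t+2]}\,\delta .
\]
The third step leaves $g_c$ unchanged and gives $g_a=\frac{[2-t]}{[2+t]}\,\delta$. These are identities of rational functions in $q^t$, so we may put $t=0$. Since $s_as_2s_b\cdot\lambda^a=\lambda^b$, this proves \eqref{swap}.

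Applying \eqref{swap} three times, we get
\[
g_3(\lambda^1)=g_1(\lambda^3)=g_1(\lambda^4)=g_4(\lambda^1).
\]
So every $\ev_{\lambda_0}(\phi)$ kills $u_1$, $u_2$ and $u_3-u_4$. These functionals span a space of dimension at most $|I|-3$, whereas $\dim V^J=|I|-2$. Hence $J$ is not full. This completes the proof of Theorem \ref{gen}. \qed

\end{document}
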